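# Stable Tangent Bundles of Projective Stiefel Manifolds and Outer Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the projective Stiefel manifold $X_{12,8}$ is not stably parallelizable. This is the one case left open in the 1986 classification of Antoniano, Gitler, Ucci and Zvengrowski. More generally, we determine the order of the Hopf bundle in $KO(X_{n,k})$ for all even $n$. We also decide which outer symmetric spaces are stably complex, and so complete the classification of Gauduchon, Moroianu and Semmelmann.

The proofs adapt the Tate cohomology method of Zibrowius and Hemmert to spaces with non-zero $K^1$.

## Introduction

Deciding whether a manifold is parallelizable, or stably complex, is one of the oldest uses of real K-theory. The tangent bundle of a compact homogeneous space $G/H$ comes from a representation of $H$, so one might expect a routine answer. However, its class in $KO(G/H)$ can be 2-torsion that complex K-theory does not see. This happens in two classifications that have remained incomplete.

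The first concerns the *projective Stiefel manifolds* $X_{n,k}$, $1\le k<n$, of orthonormal $k$-frames in $\mathbb R^n$ up to a common sign. If $\xi$ is the Hopf line bundle, the reduced tangent class of $X_{n,k}$ is $nk(\xi-1)$ [Lam].

The second concerns simply connected compact symmetric spaces $G/H$. Such a space is *inner* if $G$ and $H$ have equal rank, and *outer* otherwise. The irreducible outer ones are listed below, with the answer that we shall obtain.

| Space | Range | Stably complex? |
|---|---|---|
| simple Lie groups | | yes |
| $SO(p+q)/SO(p)\times SO(q)$ | $p\le q$ odd, $q\ge3$ | exactly for $p=1$ or $p=q=3$ |
| $SU(n)/SO(n)$ | $n\ge3$ | exactly for $n=4$ |
| $SU(2n)/Sp(n)$ | $n\ge2$ | exactly for $n=2$ |
| $E_6/F_4$ and $E_6/PSp(4)$ | | no |

We first recall what is known.

**Theorem ([AGUZ]).** *The manifold $X_{n,k}$ is parallelizable if $n\in\{2,4,8\}$, if $k=n-1$, if $n$ is even and $k=n-2$, or if $(n,k)=(16,8)$. In all other cases, except possibly $(n,k)=(12,8)$, it is not stably parallelizable.*

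The order of $\xi-1$ in complex K-theory was found in [AGUZ] and [BH]. The real order equals it or is twice as large. Sankaran and Zvengrowski [SZ] showed that the two agree if $n\equiv0,\pm1\pmod 8$ or if $k$ is large. For $X_{12,8}$ the complex order is $32$ and $nk=96$, so everything depends on this factor of two. The case is recorded as open in the survey [Sa2], and we know of no later solution.

**Theorem ([GMS], [MS]).** *A simply connected irreducible inner symmetric space of compact type is stably complex if and only if it is Hermitian or a sphere.*

The index argument behind this theorem needs equal rank. Oriented Grassmannians had been treated earlier, up to a few cases, by Sankaran [Sa1] and Tang [Ta]. Stable parallelizability of homogeneous spaces with connected isotropy was studied by Singhof and Wemmer [SW].

Our starting point is Hemmert's computation [He] of the KO-theory of complex flag varieties, which builds on Zibrowius [Zi]. Its ingredients are these.

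- When $K^1=0$, a lemma of Bousfield [Bo] identifies the groups $KO/K$ with the Tate cohomology of $K^0$ under duality.
- Hodgkin's theorem presents $K^0(G/H)$ with one relation for each fundamental representation of $G$.
- The type of that representation (real, quaternionic, or one of a dual pair) determines where its relation contributes to $KO$.

Our spaces have $K^1\neq0$, so Bousfield's lemma does not apply. We instead follow the types of the relations in a relative K-group. For $X_{12,8}$, we show that every derivation of $32(\xi-1)=0$ uses a quaternionic half-spin representation an odd number of times. This prevents the relation from holding in $KO$.

**Theorem 0.1.** *The manifold $X_{12,8}$ is not stably parallelizable.*

Let $\varphi(N)$ be the number of integers $1\le i\le N$ with $i\equiv0,1,2,4\pmod8$.

**Theorem 0.2.** *Let $n=2m$ and $1\le k<n$. The order of $\xi-1$ in $KO^0(X_{n,k})$ is the greatest common divisor of $2^{\varphi(n-1)}$ and the numbers*
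$$2^{2j-1}\binom mj,\qquad \lfloor (n-k)/2\rfloor<j\le m .$$

**Theorem 0.3.** *A simply connected compact symmetric space is stably complex if and only if each irreducible factor is Hermitian, a sphere, a Lie group, or $SU(4)/SO(4)$.*

**Corollary 0.4.** *Let $M$ be a simply connected compact symmetric space with $\chi(M)=0$. The condition of Theorem 0.3 is necessary and sufficient for $M$ to admit an almost complex structure if $\dim M$ is even, and a contact structure if $\dim M$ is odd.*

We do not determine the order of the Hopf bundle for odd $n$, which is not needed for Theorem 0.1.

Section 1 contains the general facts relating $K$ and $KO$, and Section 2 the representation rings that we need. In Section 3 we construct the obstructions, and in Section 4 we evaluate them. One algebraic proposition used there is proved in Section 5.

**Conventions.** We write $c$, $r$ and $*$ for complexification, realification and duality. The classes $\beta\in K^{-2}(\mathrm{pt})$ and $\eta\in KO^{-1}(\mathrm{pt})$ are the generators. Thus $cr=1+*$, $\beta^*=-\beta$ and $\eta^3=0$. For a virtual representation or bundle $\rho$, put $\tilde\rho=\rho-\operatorname{rk}\rho$.

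## 1. Real K-theory and Tate cohomology

In 1.1 we express the existence of a stably complex structure in terms of Witt groups. In 1.2 we give two lemmas for passing from complex to real K-theory. Both subsections rest on Wood's equivalence $K\simeq KO\wedge C\eta$ and the resulting Bott sequence
$$\cdots\to KO^{i+1}\xrightarrow{\eta}KO^i\xrightarrow{c}K^i\xrightarrow{r\beta^{-1}}KO^{i+2}\xrightarrow{\eta}KO^{i+1}\to\cdots .$$

### 1.1. Witt groups and stably complex structures

For an abelian group $A$ with involution $*$, the even Tate cohomology is
$$h^+(A)=\ker(1-*)/\operatorname{im}(1+*).$$
The Witt group of a finite complex $M$ is $W^0(M)=KO^0(M)/rK^0(M)$. It is a vector space over $\mathbb Z/2$, and complexification induces a map $W^0(M)\to h^+(K^0(M))$.

**Lemma 1.1.** *Let $M$ be a closed connected manifold with reduced tangent class $\tau_M$.*

1. *$M$ is stably complex if and only if $\tau_M$ vanishes in $W^0(M)$. A class in $KO^0(M)$ vanishes in $W^0(M)$ if and only if $\eta$ annihilates it.*
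2. *If $M$ is stably complex, then so is every finite cover of a closed submanifold with complex normal bundle.*
3. *A product is stably complex if and only if its factors are.*

*Proof.* The first part follows from the definition and the Bott sequence. The other two follow from naturality and additivity of $\tau$. ∎

### 1.2. Lifting from K to KO

The next lemma is standard. It underlies Seymour's computations for Lie groups and homogeneous spaces [Se].

**Lemma 1.2.** *Let $X$ be a finite complex. If homogeneous classes in $KO^*(X)$ complexify to a basis of $K^*(X)$ over $K^*(\mathrm{pt})$, then they form a basis of $KO^*(X)$ over $KO^*(\mathrm{pt})$.*

*Proof.* The classes define a map of $KO$-modules from a wedge of suspensions of $KO$ to the function spectrum $F(X_+,KO)$. By hypothesis its cofibre $C$ satisfies $C\wedge C\eta\simeq0$. So $\eta$ acts invertibly on $\pi_*C$. Since $\eta^3=0$, we get $C\simeq0$. ∎

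For a pair $(Y,Y')$, let $j$ denote the map from relative to absolute K-theory, and $\partial$ the connecting map.

**Lemma 1.3.** *Let $(Y,Y')$ be a compact $H$-pair and $i\in\{0,4\}$. Suppose that $b\in K^0_H(Y,Y')$ and $\rho\in KO^i_H(Y)$ satisfy $j(b)=\beta^{i/2}c(\rho)$. Then there is $z\in KO_H^{i+1}(Y')$ with*
$$\eta z=\pm\rho|_{Y'},\qquad \partial c(z)=\pm\beta^{-1-i/2}(b-b^*).$$

*Proof.* Let $F\to A\to B$ be the cofibre sequence of spectra computing $KO_H^*$ of $(Y,Y')$, $Y$ and $Y'$. The pair $(\rho,\beta^{-i/2}b)$ lifts to the homotopy pullback $U$ of
$$A\to A\wedge C\eta\leftarrow F\wedge C\eta .$$
Now $U$ is also the fibre of $A\to B\wedge C\eta$. It therefore maps to the fibre $\Sigma B$ of $B\to B\wedge C\eta$. Let $z$ be the image of our lift. Then $\eta z=\pm\rho|_{Y'}$.

The composites $U\to\Sigma B\to\Sigma^2F$ and $U\to F\wedge C\eta\to\Sigma^2F$ agree up to sign. Hence $\partial z=\pm r(\beta^{-1-i/2}b)$. Apply $c$, and use $cr=1+*$ and $\beta^*=-\beta$. ∎

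## 2. Representation rings

We describe the restriction map $R(G)\to R(H)$ in the three situations that will occur. For the representation rings of the classical and spin groups, and the types of their representations, see [BtD, Chapter VI].

### 2.1. Projective Stiefel manifolds

**Notation.** Let $n=2m$ and $3\le k<n$. Put
$$d=n-k,\qquad a=\lfloor d/2\rfloor,\qquad l=m-a\ge2 .$$
Then $X_{n,k}=G/H$, where $G=Spin(n)$ and $H$ is generated by $Spin(d)$ and the central element $\omega=e_1\cdots e_n$. The Hopf bundle is induced by the character $\xi\colon H\to\{\pm1\}$ with kernel $Spin(d)$. We set
$$\mathcal O=\mathbb Z[\xi]/(\xi^2-1),\qquad y=\xi-1,$$
so that $\xi y=-y$ and $y^2=-2y$.

Let $x_1^{\pm1},\dots,x_m^{\pm1}$ be the eigenvalues in the vector representation of $G$. Define virtual characters $\Pi_i$ by
$$\sum_i\Pi_it^i=\prod_{\nu=1}^m\bigl(1+t(x_\nu+x_\nu^{-1}-2)\bigr).$$
For $i\geq1$, the class $\Pi_i$ is real of rank zero. It equals the exterior power $\Lambda^i$ plus an integral combination of lower exterior powers. Thus
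$$R(G)=\mathbb Z[\Pi_1,\dots,\Pi_{m-2},\Delta^+,\Delta^-].$$
The half-spin representations $\Delta^\pm$ are dual to each other for odd $m$. They are quaternionic for $m\equiv2\pmod4$.

Let $\pi_0=1,\pi_1,\dots,\pi_a$ be the corresponding classes for $SO(d)$. Let $S$ be the spin representation of $Spin(d)$, of dimension $2^a$. For even $d$ it splits as $S^+\oplus S^-$.

We extend representations of $Spin(d)$ to $H$ as follows. If $-1$ acts trivially, let $\omega$ act trivially. If $-1$ acts by $-1$, let $\omega$ act by the scalar $\zeta$ by which it acts on $\Delta^+$. This is consistent because $\omega^2=(-1)^m$ and $\zeta^2=(-1)^m$.

**Proposition 2.1.** *Let*
$$R'=\mathcal O[\pi_1,\dots,\pi_a,S]\Big/\Bigl(S^2-\xi^m\sum_{j=0}^a4^{a-j}\pi_j\Bigr).$$
*If $d$ is odd, then $R(H)=R'$. If $d$ is even, then $R(H)$ is free over $R'$ with basis $1,\tilde S^+$. The restrictions $P_i=\Pi_i|_H$ and $D_\pm=\tilde\Delta^\pm|_H$ lie in $R'$ and are given by*
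$$\sum_iP_it^i=\sum_{j=0}^a\pi_j\,\xi^jt^j(1+2yt)^{m-j},\tag{2.1}$$
$$D_+=2^{l-1}\tilde S,\qquad D_-=\xi D_++2^{m-1}y.\tag{2.2}$$

*Proof.* Since $\omega$ is central and $Spin(d)$ has index two, each irreducible representation of $Spin(d)$ has two extensions to $H$. They differ by $\xi$, and all irreducible representations of $H$ arise in this way. So our chosen extensions form an $\mathcal O$-basis of $R(H)$.

The extension is multiplicative, except that a product of two representations on which $-1$ acts by $-1$ acquires the factor $\xi^m$. Now $R(Spin(2a+1))$ is free over $\mathbb Z[\pi_1,\dots,\pi_a]$ on $1$ and $S$, with $S^2=\sum4^{a-j}\pi_j$. Moreover, $R(Spin(2a))$ is free over $R(Spin(2a+1))$ on $1$ and $S^+$. This gives the structure of $R(H)$.

We check (2.1) on characters. It is clear on $Spin(d)$, where $\xi=1$. Multiplication by $\omega$ replaces $x_\nu$ by $-x_\nu$. With $z_\nu=x_\nu+x_\nu^{-1}-2$, it thus replaces $1+tz_\nu$ by $(1-4t)-tz_\nu$. Expanding the product gives (2.1) at $\xi=-1$.

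Finally, both $\Delta^\pm$ restrict to $2^{l-1}S$ on $Spin(d)$, and $\omega$ acts on them by $\pm\zeta$. Hence $\Delta^+|_H=2^{l-1}S$ and $\Delta^-|_H=2^{l-1}\xi S$, which is (2.2). ∎

### 2.2. Three families of symmetric pairs

**Proposition 2.2.** *Let $(G,H)$ be one of*
$$(SU(2n+1),SO(2n+1)),\qquad (SU(2n),Sp(n)),\qquad (E_6,F_4).$$
*Choose one fundamental representation of $G$ from each orbit of the duality. Their restrictions are polynomial generators of $R(H)$, and each of them is real or quaternionic. Dual representations have the same restriction.*

*Proof.* In the first two cases, $R(H)$ is the polynomial ring on $\Lambda^1,\dots,\Lambda^n$ of the standard representation. That representation is real or quaternionic, and hence so are its exterior powers.

In the third case, the four chosen highest weights restrict to the four fundamental weights of $F_4$. The usual induction on highest weights shows that the restrictions are polynomial generators. All representations of $F_4$ are real.

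In every case, all representations of $H$ are self-dual. ∎

### 2.3. The space $G_2/SO(4)$

This is the space of associative 3-planes in $\mathbb R^7$. Let $x\in K^0(G_2/SO(4))$ be the reduced class of the complexified tautological bundle.

**Proposition 2.3.** *We have $K^0(G_2/SO(4))=\mathbb Z[x]/(x^3)$ with trivial duality. Hence its Tate cohomology $h^+$ is $(\mathbb Z/2)[x]/(x^3)$.*

*Proof.* Let $u,v$ be the two-dimensional representations of the two factors of $Spin(4)$. Then $R(SO(4))=\mathbb Z[A,B,C]/(C^2-AB)$, where $A=u^2$, $B=v^2$ and $C=uv$. All these classes are self-dual.

The fundamental representations of $G_2$ restrict to $(A-1)+C$ and $(A-1)+(B-1)+(A-2)C$. By Hodgkin's theorem for subgroups of maximal rank [Pi], the K-ring is obtained by setting these equal to $7$ and $14$. This gives $C=8-A$ and $B=A^2-11A+32$. The relation $C^2=AB$ becomes $(A-4)^3=0$, and $x=A-4$. ∎

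## 3. Outline of the method

Throughout this section, $G$ is a simply connected compact Lie group with fundamental representations $\lambda_1,\dots,\lambda_s$. The subgroup $H$ is closed but need not be connected, and $X=G/H$.

### 3.1. K-theory of $G/H$

Let $H$ act by right translation on $G$ and on its cone $CG$. For $E=K$ or $KO$, there is an exact sequence
$$E^{i-1}(X)\xrightarrow{\partial}E^i_H(CG,G)\xrightarrow{j}E^i_H(\mathrm{pt})\xrightarrow{\alpha}E^i(X).$$
Here $\alpha$ sends a representation to its homogeneous bundle. The map $\partial$ is injective on odd complex K-theory, because $K_H^{-1}(\mathrm{pt})=0$.

For $H=G$, the map $j$ identifies $K^0_G(CG,G)$ with the augmentation ideal $I\subset R(G)$. Let $b_i$ be the class corresponding to $\tilde\lambda_i$. We use the same symbol for its restriction to any subgroup. The duality permutes the $b_i$ as it permutes the $\lambda_i$.

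Let $\mathfrak a\subset R(H)$ be the ideal generated by the $\tilde\lambda_i$. Put $\mathrm{Tor}_*=\mathrm{Tor}_*^{R(G)}(R(H),\mathbb Z)$. This is the homology of the Koszul complex over $R(H)$ with generators $e_i$ and differential $de_i=\tilde\lambda_i$.

**Theorem 3.1 ([Ho1], [Ho2], [Mc]).**

1. *The ring $K^*(G)$ is the exterior algebra over $K^*(\mathrm{pt})$ on the classes $\partial^{-1}b_i\in K^{-1}(G)$.*
2. *There is a multiplicative spectral sequence with $E^2_p=\mathrm{Tor}_p$, converging to the $\mathbb Z/2$-graded ring $K^*(X)$. The term $E_p$ contributes to degree $p\bmod2$. The differential $d^q$ lowers $p$ by $q$ and vanishes for even $q$. The edge map on $\mathrm{Tor}_0=R(H)/\mathfrak a$ is induced by $\alpha$.*

The first step of the geometric resolution defining this spectral sequence is $G\to\mathrm{pt}$. Consequently, a Koszul cycle $\sum w_ie_i$ is represented by $\partial^{-1}(\sum w_ib_i)\in K^{-1}(X)$. We write $F_1\subset K^{-1}(X)$ for the group of these classes.

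### 3.2. An obstruction to stable triviality

Let $Q=I/I^2$. It is free abelian on the $\tilde\lambda_i$, which the duality permutes. So $h^+(Q)$ has the self-dual $\tilde\lambda_i$ as a basis, and it splits into a real and a quaternionic summand.

For $w\in K^0(CG,G)\cong K^{-1}(G)$, expand $w$ in the monomial basis of Theorem 3.1(1). Let $\ell(w)\in Q$ be its linear part, so that $\ell(b_i)=\tilde\lambda_i$. The following lemma takes the place of Bousfield's lemma.

**Lemma 3.2.** *Suppose that $w$ is the complexification of a class in $KO^0(CG,G)$. Then $\ell(w)$ is self-dual. If all $\lambda_i$ are self-dual, then the class of $\ell(w)$ in $h^+(Q)=Q/2Q$ lies in the real summand.*

*Proof.* The duality is a ring automorphism that permutes the exterior generators. So $\ell$ commutes with it, and the first claim follows.

Suppose that all $\lambda_i$ are self-dual. Then $\tilde\lambda_i$ comes from $KO^0_G(\mathrm{pt})$ or $KO^4_G(\mathrm{pt})$, according to its type. Having rank zero, it lifts to the pair $(CG,G)$. Forgetting the group action, we obtain a class $u_i$ in $KO^{-1}(G)$ or $KO^3(G)$ that complexifies to $\partial^{-1}b_i$, up to a power of $\beta$.

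By Lemma 1.2, the square-free monomials in the $u_i$ form a basis of $KO^*(G)$. Our class $w$ comes from an element of $KO^{-1}(G)$. If $\lambda_i$ is quaternionic, the coefficient of $u_i$ in that element lies in $KO^{-4}(\mathrm{pt})$. The image of this group in $K^{-4}(\mathrm{pt})$ consists of the even multiples of the generator. ∎

**Proposition 3.3.** *Suppose that the ring $\mathrm{Tor}_*$ is generated in degrees at most two.*

1. *The map $R(H)/\mathfrak a\to K^0(X)$ is injective.*
2. *If $x\in RO(H)$ vanishes in $KO^0(X)$, then there is an expression*
$$c(x)=\sum_iw_i\tilde\lambda_i,\qquad w_i\in R(H),$$
*for which $\sum_i\operatorname{rk}(w_i)\tilde\lambda_i\in Q$ is self-dual. If all $\lambda_i$ are self-dual, the expression can be chosen so that $\operatorname{rk}(w_i)$ is even for every quaternionic $\lambda_i$.*

*Proof.* Classes of degree at most two support no differentials, so the spectral sequence collapses. This proves (1). Every monomial of odd degree in the generators has a factor of degree one. Induction over the filtration therefore gives
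$$K^{-1}(X)=K^0(X)\cdot F_1 .$$

For (2), choose $v\in KO^0_H(CG,G)$ with $j(v)=x$. By (1), we can write $c(x)=\sum w_i'\tilde\lambda_i$. Then
$$c(v)-\sum_iw_i'b_i=\partial\Bigl(\sum_\nu f_\nu z_\nu\Bigr),\qquad f_\nu\in K^0(X),\ z_\nu\in F_1 .$$
Write $\partial z_\nu=\sum_iw_{\nu i}b_i$, where $\sum_iw_{\nu i}\tilde\lambda_i=0$, and put
$$w_i=w_i'+\sum_\nu\operatorname{rk}(f_\nu)\,w_{\nu i}.$$
We still have $c(x)=\sum w_i\tilde\lambda_i$.

Now restrict to the trivial subgroup. The pullback of $f_\nu$ to $G$ is $\operatorname{rk}(f_\nu)$ plus monomials of length at least two. Those monomials do not affect linear parts. Hence $\ell(c(v))=\sum\operatorname{rk}(w_i)\tilde\lambda_i$, and Lemma 3.2 applies. ∎

### 3.3. An obstruction to stably complex structures

Let $(G,H)$ be as in Proposition 2.2. Number the fundamental representations so that $\lambda_1,\dots,\lambda_g$ represent the pairs $\{\lambda,\lambda^*\}$ with $\lambda\ne\lambda^*$. Let $\rho_i$ be the class in $KO^0_H(\mathrm{pt})$ or $KO^4_H(\mathrm{pt})$ given by the real or quaternionic structure on $\tilde\lambda_i|_H$.

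The complex K-theory of these spaces is known [Mi], and the module structure below is in the spirit of [Se]. What we need is the position of the homogeneous bundles within it.

**Proposition 3.4.** *There are classes $z_1,\dots,z_g\in KO^*(X)$ with $\eta z_i=\pm\alpha(\rho_i)$, whose square-free monomials form a basis of $KO^*(X)$ over $KO^*(\mathrm{pt})$. The classes $\alpha(\rho_i)$ with $\rho_i$ real are linearly independent in $W^0(X)$.*

*Proof.* By Proposition 2.2, the ring $R(G)$ is polynomial on reduced lifts of the generators of $R(H)$, together with the differences $\lambda_i-\lambda_i^*$ for $i\le g$. These differences restrict to zero. So $\mathrm{Tor}_*$ is an exterior algebra over $\mathbb Z$ on $g$ classes of degree one.

The spectral sequence collapses, and the square-free monomials in the classes $\partial^{-1}(b_i-b_i^*)$ form a basis of $K^*(X)$. Apply Lemma 1.3 to $b_i$ and $\rho_i$. It gives classes $z_i$ with $\eta z_i=\pm\alpha(\rho_i)$ that complexify to these generators up to units. By Lemma 1.2, their monomials form a basis of $KO^*(X)$.

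The classes $\eta\,\alpha(\rho_i)=\eta^2z_i$ are therefore independent over $\mathbb Z/2$. The last claim follows from Lemma 1.1(1). ∎

## 4. Computation of the tangent classes

### 4.1. Projective Stiefel manifolds

**Notation and conventions.** We use the notation of 2.1. Put
$$N_0=\gcd\Bigl\{2^{2j-1}\binom mj: a<j\le m-2\Bigr\},\qquad N=\gcd(2^{m-1},N_0),$$
where the gcd of the empty set is $0$.

The omitted terms $j=m-1$ and $j=m$ are divisible by $2^m$. Also, $\varphi(n-1)$ equals $m-1$ if $4\mid m$, and equals $m$ otherwise. So for $k\ge3$, Theorem 0.2 asserts that $y$ has order $\gcd(2^{\varphi(n-1)},N_0)$.

The algebra that we need is collected in the next proposition, whose proof is given in Section 5. Its first three parts recover the complex computation of [AGUZ] and [BH].

**Proposition 4.1.**

1. *The element $N_0y$ lies in the ideal of $\mathcal O[\pi_1,\dots,\pi_a]$ generated by $P_1,\dots,P_{m-2}$.*
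2. *The ring $\mathrm{Tor}_*$ is generated in degrees at most two.*
3. *The order of $y$ in $R(H)/\mathfrak a$ is $N$.*
4. *Suppose that $a\ge2$ and $2^m\mid N_0$. In every expression*
$$2^{m-1}y=\sum_{i=1}^{m-2}w_iP_i+w_+D_++w_-D_-$$
*with coefficients in $R(H)$, the rank of $w_-$ is odd, and $\operatorname{rk}w_+\equiv-\operatorname{rk}w_-\pmod4$.*

*Proof of Theorem 0.2.* By Adams [Ad], the class $y$ has order $2^{\varphi(n-1)}$ on $\mathbb{RP}^{n-1}$. The projection $X_{n,k}\to\mathbb{RP}^{n-1}$ thus shows that $2^{\varphi(n-1)}y=0$. For $k\le2$, a complex structure on $\mathbb R^n$ provides a section of this projection, and the theorem follows. We now assume that $k\ge3$.

The ring $\mathcal O[\pi_1,\dots,\pi_a]$ consists of real virtual representations, and $RO(H)\to R(H)$ is injective. Each $P_i$ with $i\geq1$ is the restriction of a real virtual representation of $G$ of rank zero. So Proposition 4.1(1) gives $N_0y=0$ in $KO^0(X_{n,k})$.

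On the other hand, Propositions 3.3(1) and 4.1(2),(3) show that $y$ has order $N$ in $K^0(X_{n,k})$. These bounds agree unless
$$4\nmid m\quad\text{and}\quad 2^m\mid N_0 .$$
In this remaining case we must show that $2^{m-1}y\ne0$ in $KO^0(X_{n,k})$.

*The case $a\ge2$.* Suppose that $2^{m-1}y=0$, and take the expression provided by Proposition 3.3(2). Rewriting the reduced exterior powers in terms of the $\Pi_i$ does not change the coefficients $w_\pm$ of $D_\pm$.

If $m\equiv2\pmod4$, then all fundamental representations are self-dual and $\Delta^-$ is quaternionic. So $\operatorname{rk}w_-$ is even. If $m$ is odd, then $\Delta^+$ and $\Delta^-$ are dual, so $\operatorname{rk}w_+=\operatorname{rk}w_-$. Both conclusions contradict Proposition 4.1(4).

*The case $a\le1$.* If $a=0$ and $m\ge3$, then $N_0$ divides $2m<2^m$. If $a=1$ and $m\ge5$, then $N_0$ divides $4m(m-1)$, whose 2-part is at most $4m<2^m$. Since $4\nmid m$, only $X_{4,3}$, $X_{6,3}$ and $X_{6,4}$ remain.

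For $X_{4,3}$, quaternion multiplication gives a section over $\mathbb{RP}^3$. Since $X_{6,4}$ maps to $X_{6,3}$ compatibly with $\xi$, it remains to prove that $4y\ne0$ on $X_{6,4}$.

Over $\mathbb{RP}^\infty$, the bundle $4\xi$ is spin. Its class $\frac12p_1$ generates $H^4(\mathbb{RP}^\infty;\mathbb Z)$, because it reduces to $w_4\neq0$. Recall that $\frac12p_1$ is a stable class independent of the spin structure.

Consider the fibration $V\to X_{6,4}\to\mathbb{RP}^\infty$ with fibre $V=Spin(6)/Spin(2)$. The fibration $Spin(6)\to V\to\mathbb{CP}^\infty$ shows that the integral cohomology of $V$ is $0,\mathbb Z,0$ in degrees $1,2,3$. The deck transformation acts trivially on it, since $-I\in SO(6)$. As $H^1(\mathbb{RP}^\infty;\mathbb Z)=0$, no differential in the Serre spectral sequence hits $H^4(\mathbb{RP}^\infty;\mathbb Z)$. So $\frac12p_1(4\xi)\neq0$ on $X_{6,4}$. ∎

*Proof of Theorem 0.1.* For $(n,k)=(12,8)$, the numbers in Theorem 0.2 are
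$$2^{\varphi(11)}=64,\qquad 2^5\cdot20,\qquad 2^7\cdot15,\qquad 2^9\cdot6,\qquad 2^{11}.$$
So $y$ has order $64$. The reduced tangent class is $96y=32y\ne0$. ∎

### 4.2. Symmetric spaces

*Proof of Theorem 0.3.* By Lemma 1.1(3) and the theorem of [GMS] and [MS], it suffices to verify the table in the introduction. We use that the reduced tangent class of $G/H$ is $-\alpha(\tilde{\mathfrak h})$, where $\mathfrak h$ is the adjoint representation of $H$.

*The positive cases.* Lie groups and spheres are stably parallelizable, and $SU(4)/Sp(2)=S^5$. The adjoint representation of $SO(4)$ is the restriction of the six-dimensional real representation of $SU(4)$. So $SU(4)/SO(4)$, which is the Grassmannian with $p=q=3$, is stably parallelizable too.

*Grassmannians.* The remaining ones have $p\ge3$ and $q\ge5$. Map $G_2/SO(4)$ to the Grassmannian by sending an associative plane $A\subset\mathbb R^7$ to $A\oplus\mathbb R^{p-3}$. The tangent bundle is the tensor product of the tautological bundle and its complement. Its complexification therefore pulls back to
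$$(p+x)(q-x)=pq+(q-p)x-x^2 .$$
By Proposition 2.3, the reduced part of this class is non-zero in Tate cohomology. So the tangent class is non-zero in $W^0$.

*The spaces $SU(n)/SO(n)$.* Here $\mathfrak h$ is the second exterior power of the standard representation. For $n=3$, the tangent class is $-\alpha(\rho_1)$, which is non-zero in $W^0$ by Proposition 3.4.

For $n\ge5$, restrict to $SU(5)/SO(5)$ and take $\lambda_i=\Lambda^i$ for $i=1,2$. The tangent class becomes
$$-\alpha(\rho_2)-(n-5)\,\alpha(\rho_1).$$
By Proposition 3.4, this is non-zero in $W^0$ for every $n$.

*The spaces $SU(2n)/Sp(n)$ with $n\ge3$, and $E_6/F_4$.* Add a trivial line to the isotropy representation. The result is the real form of the restriction of $\Lambda^2\mathbb C^{2n}$, or of the 27-dimensional representation of $E_6$. These are fundamental representations that are not self-dual. So the tangent class is one of the real classes $\alpha(\rho_i)$ of Proposition 3.4.

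*The space $E_6/PSp(4)$.* Its complexified isotropy representation is the primitive part of $\Lambda^4\mathbb C^8$. Let a circle in $Sp(1)\subset Sp(3)\times Sp(1)\subset Sp(4)$ act, and let $F$ be the component of its fixed set through the base point. Then $F$ is totally geodesic and has complex normal bundle.

The tangent space of $F$ is the part of weight zero. As a representation of $Sp(3)$, this is the 14-dimensional primitive part of $\Lambda^2\mathbb C^6$. The symmetric space $F$ is not flat, because its dimension exceeds the rank $6$ of the ambient space. By Cartan's classification, $F$ is covered by $SU(6)/Sp(3)$. The previous case and Lemma 1.1(2) finish the proof. ∎

*Proof of Corollary 0.4.* Either structure makes $M$ stably complex. For contact structures, note that they are co-orientable because $M$ is simply connected. Conversely, suppose that the condition of Theorem 0.3 holds.

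Let $\dim M=2q$. Since $\chi(M)=0$, we have $M=Y\times Z$ with $Y$ irreducible and outer. We have just seen that such a factor $Y$ is stably parallelizable. So $M$ has a stably complex structure pulled back from $Z$, and its top Chern class $c_q$ vanishes. Thus $c_q$ equals the Euler class, which by [Su] implies that $M$ is almost complex.

Let $\dim M$ be odd. The bundle $TM\oplus\mathbb R$ is in the stable range, so it has a complex structure. The complement of the complex line spanned by the trivial summand defines an almost contact structure. By [BEM], every closed almost contact manifold admits a contact structure. ∎

## 5. Polynomial relations

This section proves Proposition 4.1. We first eliminate the classes $\pi_j$, which leaves only two essential relations. We then compute their Koszul homology and their syzygies.

### 5.1. Elimination of the $\pi_j$

For $1\le i\le a$, formula (2.1) shows that $P_i$ equals $\xi^i\pi_i$ plus an $\mathcal O$-linear combination of $\pi_0,\dots,\pi_{i-1}$. Hence $P_1,\dots,P_a$ are polynomial generators of $\mathcal O[\pi_1,\dots,\pi_a]$ over $\mathcal O$. By Proposition 2.1, $R(H)$ is free over this ring, so they form a regular sequence in $R(H)$.

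Since $\xi y=-y$, we have
$$\sum_{j=0}^m\binom mj(2y)^j\xi^jt^j(1+2yt)^{m-j}=(2y\xi t+1+2yt)^m=1 .$$
The substitution $\pi_j\mapsto\binom mj(2y)^j$ therefore turns (2.1) into
$$\sum_iP_it^i\longmapsto1-\sum_{j>a}\binom mj(-2y)^jt^j(1+2yt)^{m-j}.\tag{5.1}$$
It kills $P_1,\dots,P_a$, so it is the quotient map by the ideal they generate.

Recall that $(2y)^j=\pm2^{2j-1}y$ for $j\geq1$. For $i>a$, formula (5.1) sends $P_i$ to $\pm2^{2i-1}\binom mi y$ plus an integral combination of the $2^{2j-1}\binom mjy$ with $a<j<i$. Hence the images of $P_{a+1},\dots,P_{m-2}$ are integral multiples of $y$, and together they span $\mathbb ZN_0y$. This proves Proposition 4.1(1).

Put $B=R'/(P_1,\dots,P_a)$ and $\delta=S-2^a$.

**Lemma 5.1.** *The ring $B$ is free over $\mathcal O$ with basis $1,\delta$, and*
$$\delta^2=\theta y-2^{a+1}\delta,\qquad \theta=2^{2a-1}\Bigl(1-(-1)^l\binom{m-1}{a}\Bigr)\in\mathbb Z .$$

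*Proof.* In $B$ we have
$$S^2=\xi^m\sum_{j=0}^a4^{a-j}\binom mj(2y)^j .$$
An element of $\mathcal O$ is determined by its values at $\xi=\pm1$. At $\xi=1$ the right side is $4^a$. At $\xi=-1$ it is
$$(-1)^m4^a\sum_{j=0}^a(-1)^j\binom mj=(-1)^l4^a\binom{m-1}a .$$
Thus $S^2-4^a=\theta y$. For $a=0$ the bracket in $\theta$ is $1-(-1)^m$, which is even, so $\theta$ is an integer in all cases. ∎

### 5.2. Koszul homology

*Proof of Proposition 4.1(2).* The sequence $P_1,\dots,P_a$ is regular. So $\mathrm{Tor}_*$ is, as a ring, the Koszul homology of
$$P_{a+1},\dots,P_{m-2},\ D_+,\ D_-$$
over $\bar R=R(H)/(P_1,\dots,P_a)$.

By (2.2), we may replace $D_-$ by $2^{m-1}y$. All entries other than $D_+$ are then integral multiples of $y$. An invertible integral change of basis turns them into $Ny,0,\dots,0$.

Hence $\mathrm{Tor}_*$ is the tensor product of the Koszul homology of $(D_+,Ny)$ with an exterior algebra on generators of degree one. The first factor is concentrated in degrees at most two. ∎

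*Proof of Proposition 4.1(3).* The ring $\bar R$ is free over $B$ on a basis containing $1$. So we may compute the order of $y$ in $B/(D_+,Ny)$.

By Lemma 5.1, the ideal $(D_+,Ny)$ is spanned over $\mathcal O$ by
$$2^{l-1}\delta,\qquad Ny\delta,\qquad 2^{l-1}\theta y,\qquad Ny .$$
Its intersection with $\mathcal O$ is thus $\mathbb Z\,2^{l-1}\theta y+\mathbb ZNy$. The integer $\theta$ is divisible by $2^a$, so $2^{l-1}\theta$ is divisible by $2^{m-1}$, and hence by $N$. The intersection is therefore $\mathbb ZNy$. ∎

### 5.3. Syzygies

*Proof of Proposition 4.1(4).* If $d$ is even, write each coefficient in the basis $1,\tilde S^+$ and keep only its first component. The equation still holds. The ranks are unchanged because $\tilde S^+$ has rank zero. So we may assume that all coefficients lie in $R'$.

We now pass to $B$, where the rank homomorphism is given by $\xi\mapsto1$ and $\delta\mapsto0$. By 5.1 and the hypothesis $2^m\mid N_0$, the sum $\sum w_iP_i$ becomes $2^myw$ for some $w\in B$. Insert (2.2) and divide by $2^{l-1}$, which is allowed because $B$ is torsion-free. We obtain
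$$u\,\delta+2^ay\,v=0,\qquad\text{where } u=w_++\xi w_-,\quad v=w_-+2w-1 .$$

Write $u=u_0+u_1\delta$ and $v=v_0+v_1\delta$ with coefficients in $\mathcal O$. By Lemma 5.1, the equation is equivalent to the pair
$$(\theta u_1+2^av_0)\,y=0,\qquad u_0-2^{a+1}u_1+2^ay\,v_1=0 .$$

Evaluate the first equation at $\xi=-1$. Since $a\ge2$, the integer $\theta$ is divisible by $2^{a+1}$. So $v_0(-1)$ is even. The two values of an element of $\mathcal O$ have the same parity, so $\operatorname{rk}v=v_0(1)$ is even as well. Hence $\operatorname{rk}w_-$ is odd.

Evaluate the second equation at $\xi=1$. This gives
$$\operatorname{rk}w_++\operatorname{rk}w_-=u_0(1)=2^{a+1}u_1(1)\equiv0\pmod4 .\qquad∎$$
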